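\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\IB}{\mathbb{B}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cEpm}{\mathcal{E}_{p,\sigma}^{m}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dist}{\mathrm{dist}}

\title{Random sections of convex bodies and $\ell_p$-ellipsoids:
the order of the radius in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
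\maketitle

\begin{abstract}
We determine the typical circumradius of a random section of an arbitrary
symmetric convex body $K\subset\IR^m$, up to an absolute constant and without
any loss in the codimension. In codimension $n$ it is the smaller of the
circumradius of $K$ and $\sqrt n/t$, where $t$ is such that a standard Gaussian
vector has mean squared distance $m-n-\frac12$ from $tK$. For
$\ell_p$-ellipsoids we obtain two-sided formulas in terms of the semiaxes. They
hold for all $0<p\le\infty$, all semiaxes and all $1\le n<m$, with absolute
constants if $p\ge1$. This gives the order of the radius of Gaussian information
for every $\ell_p$-ellipsoid. Our results improve the upper bounds of Hinrichs,
Prochno and Sonnleitner. They also improve the recent upper and lower bounds of
Gu\'edon, Litvak, Tatarko and Vritsiou, which can miss the true order by a power
of $n$.
\end{abstract}

\section{Introduction, motivation and main results}

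Random subspaces have served to produce small sections of convex bodies since
the work of Kashin \cite{Ka77} and of Garnaev and Gluskin \cite{GG84} on the
cross-polytope. For general bodies the standard tool is the low $M^*$-estimate
of Milman, Pajor and Tomczak-Jaegermann, and Gordon (see \cite{AGM,Gor88,PT86}).
Giannopoulos, Milman and Tsolomitis \cite{GM97,GMT05} examined how far it can be
reversed for sections of proportional dimension. One obstacle is visible already
for ellipsoids with very different semiaxes \cite[Example 2.2]{GM97}. The radius
may drop by an arbitrary factor from one codimension to the next, so estimates
that allow the codimension to change by a constant factor need not determine it.

A second motivation comes from information-based complexity, where this radius
measures the quality of Gaussian measurements. Hinrichs, Krieg, Novak, Prochno
and Ullrich \cite{HKNPU} studied it for ellipsoids. Hinrichs, Prochno and
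Sonnleitner \cite{HPS} passed to $\ell_p$-ellipsoids and conjectured a criterion
for Gaussian information to be useful. Gu\'edon, Litvak, Tatarko and Vritsiou
\cite{GLTV} recently established this dichotomy. They proved new bounds for
general convex bodies and found the order of the radius for $p\ge1$ and
polynomially or exponentially decaying semiaxes. In another direction, Mourtada
\cite{Mou26} used local Gaussian widths to characterize the radius of
low-dimensional random sections beyond the range of Dvoretzky's theorem. The
purpose of the present paper is to give one formula for all symmetric convex
bodies and all codimensions, and to settle the case of $\ell_p$-ellipsoids,
convex or not, without assumptions on the semiaxes.

\subsection{Random radii, optimal recovery and known bounds}

Let $|\cdot|$ be the Euclidean norm, with unit ball $\IB_2^m$ and unit sphere
$\IS^{m-1}$. Throughout, $1\le n<m$, the matrix $G\in\IR^{n\times m}$ has
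independent standard Gaussian entries, and $g$ is a standard Gaussian vector in
$\IR^m$. For a compact set $K\subset\IR^m$ that is star-shaped about the origin,
we denote its gauge by $\|\cdot\|_K$ and put
\[
\rad(K):=\max_{x\in K}|x|,\qquad R_n(K):=\rad(K\cap\ker G).
\]
The subspace $\ker G$ is uniformly distributed among those of codimension $n$.
We write $w(T):=\IE\max_{x\in T}\langle g,x\rangle$ for the Gaussian width of a
compact set $T$ and $P_E$ for the orthogonal projection onto a subspace $E$.

For $0<p\le\infty$ and $\sigma_1\ge\dots\ge\sigma_m>0$, the $\ell_p$-ellipsoid
with semiaxes $\sigma_j$ is
\[
\cEpm:=\{x\in\IR^m:\|(x_j/\sigma_j)_{j=1}^m\|_p\le1\}.
\]
Its circumradius is $\|\sigma\|_s$, where $\frac1s=(\frac12-\frac1p)_+$. Up to a
factor depending only on $p$, the number $R_n(\cEpm)$ is the smallest worst-case
Euclidean error with which $x\in\cEpm$ can be recovered from $Gx$, see
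\cite[Lemma 3]{HPS}. For $p\ge1$ let $p^*$ be the conjugate exponent. The symbols
$\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants, unless parameters
appear as subscripts. The letters $c,C$ denote positive absolute constants that
may change from line to line.

The main result of \cite{HPS} states that, for $1<p\le\infty$ and with
probability exponentially close to one,
\begin{equation}\label{eq:HPS-A}
R_n(\cEpm)\lesssim\sqrt{\frac{p^*}{n}}\Big(\sum_{j\ge k}\sigma_j^{p^*}\Big)^{1/p^*},
\qquad k\asymp\frac n{p^*},
\end{equation}
and there is a logarithmic variant for $p=1$. For $0<p\le1$, the semiaxes
$\sigma_j=j^{-\lambda}$ and $n$ larger than a multiple of $\log(\ee m/n)$, the
same paper bounds $R_n(\cEpm)$ by a multiple of
\begin{equation}\label{eq:HPS-B}
\Big(\frac{\log(\ee m/n)}{n}\Big)^{\lambda+1/p-1/2}.
\end{equation}
By \cite[Theorem 1.1]{GLTV}, a convex body $K$ and a subspace $E$ of codimension
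$1\le k\le n$ satisfy, with large probability,
\begin{equation}\label{eq:GLTV}
R_n(K)\lesssim\sqrt{\frac{n}{n+1-k}}\,\rad(P_EK)+\frac{\sqrt n}{n+1-k}\,w(P_EK).
\end{equation}
That paper contains two lower bounds. The first is
$R_n(K)\gtrsim\sqrt n/\IE\|P_Eg\|_K$ for every subspace $E$ of dimension $n+1$
\cite[Theorem 1.5]{GLTV}. The second applies when
$w(P_EK)\ge6\sqrt n\,\rad(P_EK)$ for a non-trivial subspace $E$
\cite[Theorem 1.8]{GLTV}.

\subsection{The order of the random radius -- main results}

In general $R_n(K)$ is not concentrated (see Remark~\ref{rem:tail}), so we have
to say what its order is. For a random variable $R$ and a number $r>0$, we write
$R\approx r$ if
\[
\IP\big[r/u\le R\le ur\big]\ge1-Cu^{-c}\qquad\text{for all }u\ge1 .
\]
Subscripts on $\approx$ list the parameters on which $c$ and $C$ may depend. The
relation implies that the median of $R$, and every other fixed quantile, is of
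order $r$.

For a compact star-shaped set $K\subset\IR^m$ and $t\ge0$, define
\[
f_K(t):=m-\IE\,\dist(g,tK)^2 .
\]
The same expression gives the dimension of a subspace and the statistical
dimension \cite{ALMT} of a convex cone. If $K$ is a symmetric convex body, then
$f_K$ increases continuously and strictly from $0$ towards $m$. We let $t_n(K)$
be the solution of
\[
f_K(t)=n+\tfrac12 .
\]

\begin{thmalpha}\label{thm:body}
For every symmetric convex body $K\subset\IR^m$ and all $1\le n<m$,
\[
R_n(K)\approx\min\Big\{\rad(K),\frac{\sqrt n}{t_n(K)}\Big\}.
\]
Moreover, for all $t>0$ and $u\ge2$,
\begin{equation}\label{eq:upper-tail}
\IP\Big[R_n(K)\ge\frac{3u\sqrt n}{t}\Big]\le14\,u^{-(n+1-f_K(t))},
\end{equation}
and, if $\Delta:=f_K(t)-n>0$,
\begin{equation}\label{eq:lower-tail}
\IP\Big[\frac1{R_n(K)}>\frac1{\rad(K)}+\frac{2ut}{\sqrt\Delta}\Big]
\le2\Big(\frac{\ee}{u}\Big)^{\Delta/2}.
\end{equation}
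\end{thmalpha}

No position of $K$ and no relation between $n$ and $m$ is assumed. For the upper
bound we prove a form of Gordon's escape theorem that detects the dimension of a
subspace exactly. For the lower bound we use conic integral geometry to compare
the Gaussian images of $K$ and of a rounded version of $K$. Both arguments rest
on one estimate for exponential moments.

\begin{remark}\label{rem:compare}
Let $E$ have codimension $0\le k\le n$. Since
$2\langle g,x\rangle-|x|^2\le|P_{E^\perp}g|^2+2\langle g,P_Ex\rangle$, we have
$f_K(t)\le k+2t\,w(P_EK)$. Hence \eqref{eq:upper-tail} gives
\[
\IP\Big[R_n(K)\ge\frac{12u\sqrt n}{n+1-k}\,w(P_EK)\Big]\le14\,u^{-(n+1-k)/2}.
\]
So the first summand in \eqref{eq:GLTV} can be omitted. For $K=\cEpm$ and
$k=\lfloor n/2\rfloor$ we recover \eqref{eq:HPS-A} with exponentially high
probability, and the sum now runs over $j>n/2$ for every $p>1$.
\end{remark}

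\begin{remark}\label{rem:tail}
A polynomial tail in the definition of $\approx$ cannot be avoided. Take $m=n+1$
and $\sigma_{n+1}=1$, and let the other semiaxes tend to infinity. Then
$R_n(\cEpm)$ converges in distribution to $|g|/|g_{n+1}|$, which exceeds
$u\sqrt n$ with probability of order $1/u$. We have not optimized the exponent
$c$.
\end{remark}

For $\ell_p$-ellipsoids the problem reduces to distributing $n+\frac12$
dimensions among the coordinates at the least cost. For $1\le p\le\infty$, put
$\varphi_p(0):=0$ and
\[
\varphi_p(\theta):=\theta\,
\bigg(\frac{\min\{p,\log\frac{\ee}{1-\theta}\}}{\min\{p^*,\log\frac{\ee}{\theta}\}}\bigg)^{1/2},
\qquad0<\theta<1 .
\]

\begin{thmalpha}\label{thm:convex}
Let $1\le p\le\infty$, $1\le n<m$ and
\[
\tau_n:=\inf\Big\{\big\|(\varphi_p(\theta_j)/\sigma_j)_{j=1}^m\big\|_p:
\ \theta\in[0,1)^m,\ \sum_{j=1}^m\theta_j=n+\tfrac12\Big\}.
\]
Then, with constants independent of $p,\sigma,n$ and $m$,
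\[
R_n(\cEpm)\approx\min\Big\{\rad(\cEpm),\frac{\sqrt n}{\tau_n}\Big\}.
\]
\end{thmalpha}

If the constants may depend on $p$, the minimization can be carried out.

\begin{corollary}\label{cor:closed}
Let $1<p<\infty$ and $1\le n<m$. Let $k$ be the smallest number in
$\{0,\dots,n\}$ with $(n+1-k)\,\sigma_{k+1}^{p^*}\le\sum_{j>k}\sigma_j^{p^*}$, and
put
\[
\mu_n:=\Big(\sum_{j\le k}\sigma_j^{-p}\Big)^{1/p}
+(n+1-k)\Big(\sum_{j>k}\sigma_j^{p^*}\Big)^{-1/p^*}.
\]
Then $R_n(\cEpm)\approx_p\min\{\rad(\cEpm),\sqrt n/\mu_n\}$.
\end{corollary}

Theorem~\ref{thm:body} does not apply to $p<1$, but our escape theorem needs no
convexity. Together with a construction from sparse recovery, it leads to the
following result. For $1\le k\le n<l\le m$, set
\begin{equation}\label{eq:Psi}
\begin{gathered}
D_k:=n+1-k,\qquad \Lambda_{k,l}:=\log\frac{\ee(l-k)}{D_k},\\
\Psi_{k,l}:=\sqrt{\Lambda_{k,l}}\,
\max\Big\{\frac{D_k}{\Lambda_{k,l}},\Big(\frac{D_k}{\Lambda_{k,l}}\Big)^{1/p}\Big\}.
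\end{gathered}
\end{equation}

\begin{thmalpha}\label{thm:quasi}
Let $0<p\le1$, $1\le n<m$ and
\[
\kappa_n:=\min_{1\le k\le n<l\le m}
\bigg[\Big(\sum_{j\le k}\sigma_j^{-p}\Big)^{1/p}+\frac{\Psi_{k,l}}{\sigma_l}\bigg].
\]
Then $R_n(\cEpm)\approx_p\min\{\sigma_1,\sqrt n/\kappa_n\}$.
\end{thmalpha}

\subsection{The power of random information for special semiaxes -- discussion}

Three examples show what is gained over the earlier bounds. The first concerns
polynomial decay and $p\le1$. Here the logarithm in \eqref{eq:HPS-B} is
superfluous, and so is the restriction on $m$. Polynomial decay with $p\ge1$ is
treated in \cite{GLTV}.

\begin{corollary}\label{cor:poly}
Let $0<p\le1$, $\lambda>0$ and $\sigma_j=j^{-\lambda}$. For all $1\le n<m$, with
probability at least $1-14\cdot2^{-n/4}$,
\[
R_n(\cEpm)\lesssim_{p,\lambda}n^{-\lambda-1/p+1/2}.
\]
Every section of codimension $n$ has circumradius at least
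$(n+1)^{-\lambda-1/p+1/2}$. Thus Gaussian information is optimal up to a constant
factor, uniformly in $m$.
\end{corollary}

The second example lies between polynomial and exponential decay.

\begin{corollary}\label{cor:stretched}
Let $1<p<\infty$, $0<\alpha\le1$ and $\sigma_j=\exp(-j^\alpha)$. For all
$1\le n<m$,
\[
R_n(\cEpm)\approx_{p,\alpha}n^{\frac12-\frac{1-\alpha}{p}}\,\sigma_{n+1}.
\]
\end{corollary}

The case $\alpha=1$ is due to \cite{GLTV}. The bound for ellipsoids in
\cite[Corollary 3.2]{GLTV} contains the summand $\sqrt{n/D_k}\,\sigma_{k+1}$. For
these semiaxes it is $\gtrsim_\alpha n^{\alpha/2}\sigma_{n+1}$ for every $k$, see
\eqref{eq:ratio}. If $p<2$ and $\alpha<1$, this exceeds the true order by a power
of $n$.

The third example concerns lower bounds. Let $p=2$ and $m=2n\ge4$, with
$\sigma_j=n$ for $j\le n$ and $\sigma_j=1$ for $j>n$. Corollary~\ref{cor:closed}
applies with $k=n$ and gives $R_n(\cEpm)\approx n$. The first lower bound of
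\cite{GLTV} is at most of order $\sqrt n$, because every subspace of dimension
$n+1$ meets the span of the last $n$ coordinates non-trivially. The second does
not apply, because $w(T)\le\sqrt{2n}\,\rad(T)$ in $\IR^{2n}$.

Our theorems concern random sections only. We do not determine the minimal
radius for general semiaxes and $p<2$.

\subsection*{Organization of the paper}

Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and the lower
bound of Theorem~\ref{thm:body}. Theorem~\ref{thm:convex} and
Corollary~\ref{cor:closed} are derived in Section~\ref{sec:convex}, and
Section~\ref{sec:quasi} treats Theorem~\ref{thm:quasi}. The computations for
Corollaries~\ref{cor:poly} and~\ref{cor:stretched} are in the Appendix.

\section{An upper bound via exponential moments -- general bodies}
\label{sec:upper}

From now on, $z$ is a standard Gaussian variable and $\chi_k$ is the length of a
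standard Gaussian vector in $\IR^k$. The objects $G,g,z,\chi_k$ are independent.
For a compact star-shaped set $K$, put
\[
F_K(y):=\max_{x\in K}\Big(\langle y,x\rangle-\frac{|x|^2}2\Big)
=\frac{|y|^2-\dist(y,K)^2}{2},
\]
so that $F_K\ge0$ and $f_K(t)=2\,\IE F_{tK}(g)$. This function is familiar from
least squares under convex constraints, see \cite{Cha14,PZ26}. It is
non-decreasing in $K$ and satisfies $F_K(y/a)=a^{-2}F_{aK}(y)$ for $a>0$. If $K$
is convex, then $\{(t,x):t\ge0,\ x\in tK\}$ is convex, and therefore
$t\mapsto F_{tK}(y)$ and $f_K$ are concave.

\subsection{Escape through a mesh without loss in the codimension}

We use two standard consequences of Gordon's comparison theorem
\cite{Gor85,Gor88}, see also \cite[Chapter 9]{AGM}. The second also involves
Chevet's inequality and Gaussian concentration.

\begin{proposition}\label{pro:gordon}
Let $T\subset\IS^{m-1}$ be non-empty and compact, and let $G$ be a standard
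Gaussian $n\times m$ matrix, where $n,m\ge1$ are arbitrary.
\begin{enumerate}
\item[(a)] The variable $\min_{x\in T}|Gx|+z$ stochastically dominates
$\chi_n-\max_{x\in T}\langle g,x\rangle$.
\item[(b)] For $a>0$, with probability at least $1-2\ee^{-a^2/2}$, all
$v\in\IS^{n-1}$ satisfy
$\big|\max_{x\in T}\langle Gx,v\rangle-w(T)\big|\le\sqrt n+a$.
\end{enumerate}
\end{proposition}

The usual escape theorem combines the comparison with concentration, which costs
about $\sqrt n$ dimensions. We take Laplace transforms instead. Exponential forms
of Gordon's inequality were used by Stojnic \cite{Sto13}, and more general moment
forms by Amelunxen and Lotz \cite{AL14}. The point of the next lemma is that the
exact benchmark is $\chi_{n+1}$.

\begin{lemma}\label{lem:escape}
Let $T\subset\IS^{m-1}$ be non-empty and compact, and let
$S:=\max_{x\in T}\langle g,x\rangle$. Then, for all $a\ge0$,
\[
\IP[T\cap\ker G\ne\emptyset]\cdot\IE\,\ee^{a\chi_{n+1}}\le2\,\IE\,\ee^{aS}.
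\]
\end{lemma}

\begin{proof}
Put $\Phi:=\min_{x\in T}|Gx|$. By Proposition~\ref{pro:gordon}(a),
\[
\IP[\Phi=0]\,\ee^{a^2/2}\le\IE\,\ee^{-a(\Phi+z)}\le\IE\,\ee^{-a\chi_n}\,\IE\,\ee^{aS}.
\]
It remains to show that
\begin{equation}\label{eq:wronski}
\IE\,\ee^{-a\chi_n}\,\IE\,\ee^{a\chi_{n+1}}\le2\ee^{a^2/2}.
\end{equation}
Let $I_k(a):=\int_0^\infty r^{k-1}\ee^{ar-r^2/2}\dd r$, so that
$\IE\,\ee^{a\chi_k}=I_k(a)/I_k(0)$. We have $I_k'=I_{k+1}$, and integration by
parts gives $I_{k+2}(a)=aI_{k+1}(a)+kI_k(a)$. Hence
\[
W(a):=I_n(-a)I_{n+1}(a)+I_n(a)I_{n+1}(-a)
\]
satisfies $W'(a)=I_n(-a)I_{n+2}(a)-I_n(a)I_{n+2}(-a)=aW(a)$. Thus
$W(a)=2I_n(0)I_{n+1}(0)\,\ee^{a^2/2}$. Dropping the second summand of $W$ yields
\eqref{eq:wronski}.
\end{proof}

Integration over $a$ turns this into a bound for the radius.

\begin{proposition}\label{pro:star}
Let $K\subset\IR^m$ be compact and star-shaped, $t>0$, $u\ge2$ and
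$b:=1-u^{-2}$. Then
\[
\IP\Big[R_n(K)\ge\frac{3u\sqrt n}{t}\Big]\le14\,u^{-(n+1)}\,\IE\,\ee^{bF_{tK}(g)}.
\]
\end{proposition}

\begin{proof}
By scaling, assume $t=1$. Let $r:=3u\sqrt n$ and
$T:=\{x\in\IS^{m-1}:rx\in K\}$, which we may assume to be non-empty. The
probability in question is $P:=\IP[T\cap\ker G\ne\emptyset]$. Apply
Lemma~\ref{lem:escape} with $a=bs$, multiply by $\ee^{-bs^2/2}$ and integrate.
With $\chi:=\chi_{n+1}$, this gives
\begin{equation}\label{eq:integrated}
P\cdot\IE\int_0^r\ee^{b(s\chi-s^2/2)}\dd s\le2\,\IE\int_0^r\ee^{b(sS-s^2/2)}\dd s .
\end{equation}
Let $s_0$ maximize $sS-s^2/2$ on $[0,r]$. Since $s_0T\subset K$, we have
$sS-s^2/2\le F_K(g)-(s-s_0)^2/2$ on this interval. As $b\ge\frac34$, the
right-hand side of \eqref{eq:integrated} is at most
$2\sqrt{8\pi/3}\;\IE\,\ee^{bF_K(g)}$.

If $\chi\le2u\sqrt n$, then $[\chi,\chi+1]\subset[0,r]$. The integral on the left
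is then at least
$\ee^{b\chi^2/2}\int_0^1\ee^{-v^2/2}\dd v\ge\frac56\,\ee^{b\chi^2/2}$. A change of
variables and Markov's inequality give
\[
\IE\big[\ee^{b\chi^2/2}\one_{\{\chi\le2u\sqrt n\}}\big]
=u^{n+1}\,\IP[\chi^2\le4n]\ge\tfrac12u^{n+1}.
\]
The claim follows because $\frac{24}5\sqrt{8\pi/3}<14$.
\end{proof}

\subsection{The proof of the upper bound in Theorem \ref{thm:body}}

For a symmetric convex set $L$, the exponential moments of $2F_L(g)$ are at most
those of a chi-squared variable with the same mean. We deduce this from Royen's
Gaussian correlation inequality \cite{Roy14}, which states that
$\gamma(A\cap B)\ge\gamma(A)\gamma(B)$ for every centered Gaussian measure
$\gamma$ and all closed symmetric convex sets $A,B$. For $b>0$, an earlier
inequality of Harg\'e \cite{Har04} would suffice.

\begin{lemma}\label{lem:laplace}
Let $L\subset\IR^m$ be compact, convex and symmetric. For all $t\ge0$ and
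$-\infty<b<1$,
\[
\IE\,\ee^{bF_{tL}(g)}\le(1-b)^{-f_L(t)/2}.
\]
\end{lemma}

\begin{proof}
Assume $t=1$. Put $F:=F_L$, $U:=\frac12\dist(\cdot,L)^2$,
$H(b):=\log\IE\,\ee^{bF(g)}$ and $g_b:=g/\sqrt{1-b}$. Since
$bF(y)-|y|^2/2=-bU(y)-(1-b)|y|^2/2$, we have
\[
H'(b)=\frac{\IE\big[F(g)\,\ee^{bF(g)}\big]}{\IE\,\ee^{bF(g)}}
=\frac{\IE\big[F(g_b)\,\ee^{-bU(g_b)}\big]}{\IE\,\ee^{-bU(g_b)}}.
\]
The functions $F$ and $U$ are non-negative, even and convex. By the correlation
inequality, each event $\{F(g_b)>s\}$ is negatively correlated with each event
$\{U(g_b)\le v\}$, and positively with its complement. Integrating over the level
sets, we obtain $H'(b)\le\IE F(g_b)$ for $0<b<1$ and $H'(b)\ge\IE F(g_b)$ for
$b<0$.

Now $F(g_b)=F_{\sqrt{1-b}\,L}(g)/(1-b)$. This is at most $F(g)/(1-b)$ if $b>0$
and at least $F(g)/(1-b)$ if $b<0$. In both cases, integration from $0$ to $b$
gives $H(b)\le-\log(1-b)\,\IE F(g)$.
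\end{proof}

Inserting Lemma~\ref{lem:laplace} into Proposition~\ref{pro:star} proves
\eqref{eq:upper-tail}. In particular,
\begin{equation}\label{eq:upper-half}
\IP\big[R_n(K)\ge3u\sqrt n/t_n(K)\big]\le14\,u^{-1/2}\qquad\text{for all }u\ge2 .
\end{equation}
Since always $R_n(K)\le\rad(K)$, this is the upper bound in
Theorem~\ref{thm:body}.

\section{A lower bound via conic integral geometry -- general bodies}
\label{sec:lower}

\subsection{Gaussian images of symmetric convex sets}

We recall the facts on conic intrinsic volumes that we need. Part (a) below is
the Steiner formula of McCoy and Tropp \cite[Section 3]{MT14}. Part (b) consists
of the Gauss--Bonnet and Crofton formulas, see \cite[Section 6.5]{SW08} and
\cite[Section 5]{ALMT}. We write $\Pi_A$ for the nearest point map onto a closed
convex set $A$.

\begin{proposition}\label{pro:conic}
Let $\mathcal C\subset\IR^{m+1}$ be a closed convex cone that is not a subspace.
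There is a random variable $V$ with values in $\{0,\dots,m+1\}$ such that:
\begin{enumerate}
\item[(a)] $\IE\exp\big(\frac b2|\Pi_{\mathcal C}(g,z)|^2\big)=\IE(1-b)^{-V/2}$
for all $b<1$.
\item[(b)] $V$ is even with probability $\frac12$, and a uniform random subspace
of codimension $1\le N\le m$ meets $\mathcal C\setminus\{0\}$ with probability
$2\,\IP[V\in\{N+1,N+3,\dots\}]$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:absorb}
Let $L\subset\IR^m$ be compact, convex and symmetric, $1\le N\le m$ and $u\ge2$.
Let $\Gamma\in\IR^{N\times m}$ and $y\in\IR^N$ be independent and standard
Gaussian.
\begin{enumerate}
\item[(a)] If $f_L(t)\ge N-1+\Delta$ for some $t,\Delta>0$, then
$\tau:=ut/\sqrt\Delta$ satisfies
\[
\IP[y\notin\tau\Gamma L]\le2(\ee/u)^{\Delta/2}.
\]
\item[(b)] If $Q>0$ and $f_L(t)\le N-1+Qt^2$ for all $t>0$, then
$\tau:=1/(2u^2\sqrt Q)$ satisfies
\[
\IP[y\in\tau\Gamma L]\le C/u .
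\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the closed convex cone
$\mathcal C:=\{(x,s):s\ge0,\ x\in s\tau L\}$, which is not a subspace. We have
$y\in\tau\Gamma L$ if and only if the kernel of the Gaussian matrix
$(\Gamma,-y)$ meets $\mathcal C\setminus\{0\}$. By
Proposition~\ref{pro:conic}(b), the complementary event has probability
$2\,\IP[V\in\{N-1,N-3,\dots\}]$. Hence
\begin{equation}\label{eq:hitmiss}
\IP[y\notin\tau\Gamma L]\le2\,\IP[V\le N-1],\qquad
\IP[y\in\tau\Gamma L]\le2\,\IP[V\ge N+1].
\end{equation}
Moreover, since $\mathcal C$ is a convex cone,
\[
Z:=\tfrac12|\Pi_{\mathcal C}(g,z)|^2
=\max_{s\ge0}\Big(F_{s\tau L}(g)+zs-\frac{s^2}2\Big).
\]

(a) Choose $s=\sqrt\Delta/u$, so that $s\tau=t$. By Lemma~\ref{lem:laplace} with
$b=1-u$,
\[
\IE\,u^{-V/2}=\IE\,\ee^{-(u-1)Z}
\le u^{-f_L(t)/2}\,\ee^{u(u-1)s^2/2}
\le u^{-(N-1+\Delta)/2}\,\ee^{\Delta/2}.
\]
Now use \eqref{eq:hitmiss} and Markov's inequality.

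(b) Let $b:=1-u^{-2}$ and $\eta:=1/(2u^2)$. We have
$zs-(1-\eta)s^2/2\le z^2/(2(1-\eta))$ for all $s$. If $j\ge1$ and
$2(j-1)u\le s\le2ju$, then $\eta s^2/2\ge(j-1)^2$. Therefore
\[
Z\le\frac{z^2}{2(1-\eta)}+\sup_{j\ge1}\big(F_{2ju\tau L}(g)-(j-1)^2\big).
\]
Here $\IE\exp\big(\frac{bz^2}{2(1-\eta)}\big)=\sqrt{(1-\eta)/\eta}\le\sqrt2\,u$,
and $f_L(2ju\tau)\le N-1+j^2/u^2$ by assumption. Lemma~\ref{lem:laplace} and
$u^{-2}\log u\le\frac14$ give
\[
\IE\,u^V=\IE\,\ee^{bZ}
\le\sqrt2\,u^{N}\sum_{j\ge1}\exp\Big(\frac{j^2}4-\frac{3(j-1)^2}4\Big)\le Cu^N .
\]
Again \eqref{eq:hitmiss} and Markov's inequality finish the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm:body}}

We begin with \eqref{eq:lower-tail}. As in the lower bounds of
\cite{HKNPU,GLTV}, a longest vector of $K$ is moved into the kernel by a
correction orthogonal to it.

\begin{proof}[Proof of \eqref{eq:lower-tail}]
Choose a unit vector $v$ with $\|v\|_K=1/\rad(K)$ and let $L:=K\cap v^\perp$. For
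$x\in K$ we have $\langle x,v\rangle v\in K$, and hence $P_{v^\perp}x\in2L$. It
follows that $F_{tK}(g)\le\frac12\langle g,v\rangle^2+F_{2tL}(g)$, so
\[
f_L(2t)\ge f_K(t)-1=n-1+\Delta .
\]
The function $f_L$ does not change if $L$ is regarded as a subset of
$v^\perp\cong\IR^{m-1}$. Apply Lemma~\ref{lem:absorb}(a) in this space, with
$N=n$, $\Gamma=G|_{v^\perp}$ and $y=Gv$. With the required probability there is
$x'\in(2ut/\sqrt\Delta)L$ with $Gx'=Gv$. Then $x:=v-x'$ lies in $\ker G$ and
satisfies $|x|\ge1$ and $\|x\|_K\le1/\rad(K)+2ut/\sqrt\Delta$.
\end{proof}

This bound has the right order if $\Delta$ is comparable to $n$. For smaller
$\Delta$ we show that a random linear system has a solution in $K$, but no short
one. The level $n+\frac14$ below leaves room that is needed in
Section~\ref{sec:convex}.

\begin{proposition}\label{pro:lower}
Let $K\subset\IR^m$ be a symmetric convex body and $f_K(t)\ge n+\frac14$. Then,
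for all $u\ge3$,
\[
\IP\Big[R_n(K)<\frac1{64u^6}\min\Big\{\rad(K),\frac{\sqrt n}t\Big\}\Big]\le Cu^{-1/8}.
\]
\end{proposition}

\begin{proof}
By scaling, assume $t=1$. Put $\Delta:=f_K(2)-n\ge\frac14$ and
$\eps:=1/(32u^6)$. The function $f_K$ is increasing and concave, and
$f_K(2)-f_K(1)\le\Delta$. Hence
\begin{equation}\label{eq:growth}
f_K(s)\le n+\Delta\max\{1,s\}\qquad\text{for all }s>0 .
\end{equation}

Suppose first that $\Delta\ge\eps n/4$. By \eqref{eq:lower-tail} with $t=2$, we
have with probability at least $1-2(\ee/u)^{1/8}$ that
\[
\frac1{R_n(K)}\le\frac1{\rad(K)}+\frac{8u}{\sqrt{\eps n}}
\le\frac1{\rad(K)}+\frac1{\eps\sqrt n}.
\]
This implies the claim.

Now suppose that $\Delta<\eps n/4$, and let $L:=K\cap\eps\sqrt n\,\IB_2^m$. The
identity
\[
2\langle g,x\rangle-|x|^2=\tfrac12\big(2\langle g,2x\rangle-|2x|^2\big)+|x|^2
\]
shows that $f_L(s)\le\frac12f_K(2s)+\eps^2ns^2$. For $s\le1/(2\eps)$, this and
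\eqref{eq:growth} give $f_L(s)\le\frac58n+\frac14n\le n$. For $s\ge1/(2\eps)$, we
have $f_L(s)\le f_K(s)\le n+\Delta s\le n+2\eps\Delta s^2$. So $L$ satisfies the
hypothesis of Lemma~\ref{lem:absorb}(b) with $N=n+1$ and $Q=2\eps\Delta$. By the
choice of $\eps$,
\[
\tau:=\frac1{2u^2\sqrt Q}=\frac{2u}{\sqrt\Delta}.
\]
This is also the value of $\tau$ in Lemma~\ref{lem:absorb}(a) for the body $K$,
$N=n+1$ and $t=2$. Thus, with probability at least $1-C/u-2(\ee/u)^{1/8}$,
\[
y\in\tau\Gamma K\qquad\text{and}\qquad y\notin\tau\Gamma L .
\]
On this event there is $x\in K\setminus L$ with $\tau\Gamma x=y$. It satisfies
$|x|>\eps\sqrt n$ and $P_{y^\perp}\Gamma x=0$. Conditionally on $y$, the map
$P_{y^\perp}\Gamma\colon\IR^m\to y^\perp\cong\IR^n$ has the distribution of $G$.
Hence $R_n(K)>\eps\sqrt n$ with at least the same probability.
\end{proof}

Proposition~\ref{pro:lower} with $t=t_n(K)$ and \eqref{eq:upper-half} complete
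the proof of Theorem~\ref{thm:body}.

\section{A formula via reduction to one dimension -- the case
\texorpdfstring{$1\le p\le\infty$}{p at least 1}}
\label{sec:convex}

\subsection{Relaxing the constraint}

The number $m-f_K(t)$ is the minimum of $\IE|g-X|^2$ over random vectors with
$\|X\|_K\le t$ almost surely. We show that this constraint may be imposed in the
mean, at the price of a quarter of a dimension.

\begin{lemma}\label{lem:relax}
Let $K\subset\IR^m$ be a symmetric convex body and $\tau>0$. Let $X$ be a square
integrable function of $g$ with values in $\IR^m$ and $\IE\|X\|_K\le\tau$. Then
\[
f_K(2^{15}\tau)\ge m-\IE|g-X|^2-\tfrac14 .
\]
\end{lemma}

\begin{proof}
Let $L\subset L'$ be compact convex sets containing the origin, and put
$Z:=2(F_{L'}-F_L)$. We have $\nabla F_L=\Pi_L$. Strong concavity of
$x\mapsto\langle y,x\rangle-|x|^2/2$ gives $Z(y)\ge|\Pi_{L'}y-\Pi_Ly|^2$. Thus
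$|\nabla Z|^2\le4Z$, and $\sqrt Z$ is $1$-Lipschitz.

Let $t:=2^{14}\tau$. For $j\ge1$, define
\[
Z_j:=2F_{2^jtK}(g)-2F_{tK}(g),\qquad A_j:=\{2^{j-1}t<\|X\|_K\le2^jt\}.
\]
Concavity in the dilation parameter yields $Z_j\le2^jZ_1$. By Gaussian
concentration, $Y_j:=\sqrt{Z_j}-\IE\sqrt{Z_j}$ satisfies
$\IP[|Y_j|>a]\le2\ee^{-a^2/2}$, so $\IE Y_j^4\le16$. From
$Z_j\le2\,\IE Z_j+2Y_j^2$ and the Cauchy--Schwarz inequality, we get
\[
\IE[Z_j\one_{A_j}]\le2^{j+1}\,\IP[A_j]\,\IE Z_1+8\sqrt{\IP[A_j]}.
\]
Since $\sum_j2^{j-1}\IP[A_j]\le\tau/t=2^{-14}$, we have
$\sum_j\sqrt{\IP[A_j]}\le4\cdot2^{-7}$. Therefore
\begin{align*}
m-\IE|g-X|^2=\IE\big(2\langle g,X\rangle-|X|^2\big)
&\le f_K(t)+\sum_{j\ge1}\IE[Z_j\one_{A_j}]\\
&\le f_K(t)+\IE Z_1+\tfrac14=f_K(2t)+\tfrac14 .\qedhere
\end{align*}
\end{proof}

For $\ell_p$-ellipsoids this separates the coordinates. The function $\varphi_p$
solves the resulting problem on the line.

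\begin{lemma}\label{lem:one}
Let $1\le p\le\infty$ and $0\le\theta<1$. Every random variable $\xi$ with
$\IE(z-\xi)^2\le1-\theta$ satisfies $\|\xi\|_{L_p}\gtrsim\varphi_p(\theta)$.
Conversely, there is a function $\xi$ of $z$ with $\IE(z-\xi)^2\le1-\theta$ and
$\|\xi\|_{L_p}\lesssim\varphi_p(\theta)$.
\end{lemma}

\begin{proof}
Assume $\theta>0$. The constraint is equivalent to $\IE(2z\xi-\xi^2)\ge\theta$.
Put
\[
q:=\min\Big\{p,\log\frac{\ee}{1-\theta}\Big\},\qquad
q':=\min\Big\{p^*,\log\frac{\ee}\theta\Big\},
\]
so that $q,q'\ge1$ and $\varphi_p(\theta)=\theta\sqrt{q/q'}$. We use three
elementary facts: $\|z\|_{L_r}\le\sqrt r$ for $r\ge1$;
$\IE(|z|-a)_+^2\le\ee^{-a^2/2}$ for $a\ge0$; and $a\asymp\sqrt{\log(1/P)}$ if
$P=\IP[|z|>a]\le\frac12$.

\emph{Lower bound.} For $p>1$, H\"older's inequality gives
$\theta\le2\sqrt{p^*}\,\|\xi\|_{L_p}$. Also
$2z\xi-\xi^2\le2a|\xi|+(|z|-a)_+^2$, and the choice $a^2=2\log(2/\theta)$ gives
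$\theta\le4a\|\xi\|_{L_1}$. Hence $\|\xi\|_{L_p}\gtrsim\theta/\sqrt{q'}$.

This suffices unless $q$ exceeds a large absolute constant. In that case
$p\ge2$. Choose $a$ such that $A:=\{|z|>a\}$ has probability
$P=\ee^{1-q}\ge1-\theta$. Then $\IE[(z-\xi)^2\mid A]\le1$, and so
$\IE[\xi^2\mid A]^{1/2}\ge a-1$. Consequently,
\[
\|\xi\|_{L_p}\ge P^{1/p}(a-1)\ge(a-1)/\ee\gtrsim\sqrt q\ge\varphi_p(\theta).
\]

\emph{Upper bound.} If $\theta\ge\frac12$, then
$\varphi_p(\theta)\asymp\sqrt q$. Both $\xi=z$ and the truncation of $z$ to
$[-a,a]$ with $a^2=2\log\frac1{1-\theta}$ are admissible, and one of them has
norm at most $\sqrt{2q}$.

If $\theta<\frac12$, then $\varphi_p(\theta)\asymp\theta/\sqrt{q'}$. Choose $a$
such that $A:=\{|z|>a\}$ has probability
$P=\min\{\frac12,\ee^{1-q'}\}\ge\theta$. The number $\beta:=\IE[\,|z|\mid A]$
satisfies $\beta\ge1$ and $\beta\ge a\gtrsim\sqrt{q'}$. Let
$h:=\theta/(P\beta)\le\beta$ and $\xi:=h\,\mathrm{sign}(z)\one_A$. Then
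$\IE(2z\xi-\xi^2)=P(2h\beta-h^2)\ge\theta$. Since $P\ge\ee^{-q'}$, we get
$\|\xi\|_{L_p}=\theta P^{-1/p^*}/\beta\le\ee\,\theta/\beta\lesssim\theta/\sqrt{q'}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:convex}}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Write $K:=\cEpm$. Every random vector $X$ satisfies
\begin{equation}\label{eq:fubini}
\big\|\,\|X\|_K\big\|_{L_p}=\big\|(\|X_j\|_{L_p}/\sigma_j)_{j=1}^m\big\|_p .
\end{equation}
First let $X:=\Pi_{t_n(K)K}(g)$ and $\theta_j:=1-\IE(g_j-X_j)^2$. Then
$\sum_j\theta_j=n+\frac12$. We have $\theta_j<1$ because $X_j$ is bounded. We
have $\theta_j\ge0$ because replacing $X_j$ by $0$ does not increase $\|X\|_K$,
which forces $|g_j-X_j|\le|g_j|$. Lemma~\ref{lem:one} and \eqref{eq:fubini} now
give $t_n(K)\gtrsim\tau_n$. The upper bound follows from \eqref{eq:upper-half}.

Conversely, take $\theta$ that attains the infimum $\tau_n>0$ up to a factor $2$.
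Let $X_j$ be the function of $g_j$ that Lemma~\ref{lem:one} provides for
$\theta_j$. Then $\IE|g-X|^2\le m-n-\frac12$, and $\IE\|X\|_K\lesssim\tau_n$ by
\eqref{eq:fubini}. Lemma~\ref{lem:relax} gives $f_K(C\tau_n)\ge n+\frac14$. The
lower bound follows from Proposition~\ref{pro:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
For $0\le a\le m$, let
\[
M(a):=\min\Big\{\|(\theta_j/\sigma_j)_{j=1}^m\|_p:\ \theta\in[0,1]^m,\ \sum_j\theta_j\ge a\Big\}.
\]
Since $\theta/\sqrt{p^*}\le\varphi_p(\theta)\le\sqrt p\,\theta$, we have
$M(n+\frac12)\lesssim_p\tau_n\lesssim_pM(n+1)$. For the second estimate, scale a
minimizer for $M(n+1)$ down so that its sum is $n+\frac12$.

Next, $M(n+1)\le2M(n+\frac12)$. Indeed, let $\sum_j\theta_j\ge n+\frac12$, and
suppose that exactly $i$ of the $\theta_j$ are at least $\frac12$. Then
$\sum_j\min\{1,2\theta_j\}$ is at least $i$ and at least
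$i+2(n+\frac12-i)=2n+1-i$. Hence it is at least $n+1$.

It remains to compute $M(n+1)$. Put $\nu:=(n+1-k)/\sum_{j>k}\sigma_j^{p^*}$. By
the definition of $k$ we have $\nu\sigma_{k+1}^{p^*}\le1$, and by its minimality
$\nu\sigma_k^{p^*}>1$ if $k\ge1$. So $\theta_j:=\min\{1,\nu\sigma_j^{p^*}\}$ has
sum $n+1$. Each $\theta_j$ minimizes
$\theta\mapsto(\theta/\sigma_j)^p-p\nu^{p-1}\theta$ on $[0,1]$, so this vector is
optimal. Therefore
\[
M(n+1)^p=\sum_{j\le k}\sigma_j^{-p}+(n+1-k)^p\Big(\sum_{j>k}\sigma_j^{p^*}\Big)^{-p/p^*},
\]
and $\tau_n\asymp_pM(n+1)\asymp\mu_n$.
\end{proof}

\section{A formula via thresholding and sparse vectors -- the case
\texorpdfstring{$0<p\le1$}{p at most 1}}
\label{sec:quasi}

In this section $0<p\le1$, $K:=\cEpm$ and $W_k:=\sum_{j\le k}\sigma_j^{-p}$. We
use the notation \eqref{eq:Psi}.

\subsection{Exponential moments and a quotient property}

In place of Lemma~\ref{lem:laplace}, we bound $F_{tK}(g)$ by a sum of
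independent variables.

\begin{proposition}\label{pro:quasi-upper}
Let $1\le k\le n$ and
$\varrho:=\min\big\{W_{k+1}^{1/p},\ \min_{n<l\le m}\Psi_{k,l}/\sigma_l\big\}$.
Then, for all $u\ge2$,
\[
\IP\Big[R_n(K)\ge3u\,(32u^4)^{1/p}\,\frac{\sqrt n}{\varrho}\Big]\le14\,u^{-D_k/2}.
\]
\end{proposition}

\begin{proof}
By scaling, assume $\varrho=1$. Write $D:=D_k$ and $\Lambda_l:=\Lambda_{k,l}$.
Put $b:=1-u^{-2}$, $B:=2u^2$ and $t:=(32u^4)^{-1/p}$, so that $B^2t^p=\frac18$.
By Proposition~\ref{pro:star}, it suffices to show that
$\IE\,\ee^{bF_{tK}(g)}\le u^{n+1-D/2}$.

For $\Lambda\ge1$, let $a:=B\sqrt\Lambda$ and
$h_\Lambda(y):=\frac{y^2}2\one_{\{|y|>a\}}$. All real $x,y$ satisfy
\begin{equation}\label{eq:threshold}
yx-\frac{x^2}2\le h_\Lambda(y)+\min\{a|x|,\,a^{2-p}|x|^p\}.
\end{equation}
Indeed, the left-hand side is at most $y^2/2$, and for $|y|\le a$ it is at most
$\min\{a|x|,a^2\}$. Moreover,
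\begin{equation}\label{eq:h}
\log\IE\,\ee^{bh_\Lambda(z)}\le\IE\big[\ee^{bz^2/2}\one_{\{|z|>a\}}\big]
=u\,\IP[u|z|>a]\le u\,\ee^{-2u^2\Lambda}\le\ee^{-7\Lambda}.
\end{equation}

Fix $x\in tK$. For $j\le n+1$, let $\omega_j:=\min\{1,(\sigma_{k+1}/\sigma_j)^p\}$,
and put $\omega:=\sum_{j\le n+1}\omega_j$. Then $\omega\ge D$ and
$\omega\ge\sigma_{k+1}^pW_{k+1}\ge\sigma_{k+1}^p$. Hence
$\sum_{j\le n+1}\omega_j|x_j|^p\le\sigma_{k+1}^pt^p\le\omega t^p$. Average
\eqref{eq:threshold} for $\Lambda=1$, with weight $\omega_j$, and the trivial
bound $g_j^2/2$, with weight $1-\omega_j$. This gives
\[
\sum_{j\le n+1}\Big(g_jx_j-\frac{x_j^2}2\Big)
\le\sum_{j\le n+1}\Big((1-\omega_j)\frac{g_j^2}2+\omega_jh_1(g_j)\Big)+\frac\omega8 .
\]

For $l>n+1$, use \eqref{eq:threshold} with $\Lambda=\Lambda_l$. Write
$|x_l|=t\sigma_l\xi_l$, where $\sum_l\xi_l^p\le1$, and recall that
$\sigma_l\le\Psi_{k,l}$. If $\Lambda_l\ge D$, then
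$\sigma_l\le D/\sqrt{\Lambda_l}$, and the first term of the minimum is at most
$BtD\xi_l$. If $\Lambda_l<D$, then $\sigma_l^p\le D\Lambda_l^{p/2-1}$, and the
second term is at most $B^{2-p}t^pD\xi_l^p$. Both bounds are at most
$B^2t^pD\xi_l^p$. Hence
\[
\sum_{l>n+1}\Big(g_lx_l-\frac{x_l^2}2\Big)\le\sum_{l>n+1}h_{\Lambda_l}(g_l)+\frac D8 .
\]

The right-hand sides of the last two displays do not depend on $x$, so their sum
bounds $F_{tK}(g)$. We have $\IE\,\ee^{bz^2/2}=u$ and
\[
\sum_{l>n+1}\ee^{-7\Lambda_l}\le\ee^{-7}\sum_{i>D}(D/i)^7\le\ee^{-7}D .
\]
Independence, H\"older's inequality and \eqref{eq:h} now yield
\[
\log\IE\,\ee^{bF_{tK}(g)}\le(n+1-\omega)\log u+(\omega+D)\Big(\ee^{-7}+\frac18\Big)
\le\Big(n+1-\frac\omega2\Big)\log u,
\]
because $D\le\omega$ and $2\ee^{-7}+\frac14\le\frac12\log2$. As $\omega\ge D$,
this is the required bound.
\end{proof}

For the lower bound we need a variant of the $\ell_p$-quotient property of
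Gaussian matrices, see Wojtaszczyk \cite{Woj10} for $p=1$ and Saab and
Y\i lmaz \cite{SY10} for $p<1$. We give a proof, since all matrix sizes have to
be covered.

\begin{lemma}\label{lem:quotient}
Let $1\le D\le M$, $\Lambda:=\log(\ee M/D)$ and
$\Psi:=\sqrt\Lambda\max\{D/\Lambda,(D/\Lambda)^{1/p}\}$. Let
$\Gamma\in\IR^{D\times M}$ and $y\in\IR^D$ be independent and standard Gaussian,
and let $u$ exceed a suitable absolute constant. With probability at least
$1-C/u$, there is $x\in\IR^M$ with $\Gamma x=y$ and
\[
\|x\|_p\lesssim_pu^{2/p}\,\frac{\Psi}{\sqrt D}\,\sqrt{1+|x|^2}.
\]
\end{lemma}

\begin{proof}
Put $\nu:=\max\{1,D/\Lambda\}\le D$ and $s:=\lceil u^2\nu\rceil$. Note that
$\Psi/\sqrt D=\nu^{1/p-1}\sqrt{D/\Lambda}$.

If $s>M$, then $M\le u^2\nu\le u^2D$. Hence $\Lambda\le u^2$ and
$\nu\le u^2D/\Lambda$. Almost surely $\Gamma$ is onto, and every solution
satisfies
\[
\|x\|_p\le M^{1/p-1/2}|x|\le u^{2/p}\,\nu^{1/p-1}\sqrt{D/\Lambda}\;|x| .
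\]

Now let $s\le M$. Let $T$ be the set of unit vectors in $\IR^M$ with at most $s$
non-zero coordinates, and let $w:=w(T)$. Choosing the largest coordinate from
each of $s$ disjoint blocks of size $\lfloor M/s\rfloor$ shows that
$w^2\gtrsim s\log(\ee M/s)$. From $s\le2u^2D$ we get
$\Lambda\le\log(\ee M/s)+\log(2u^2)\le u\log(\ee M/s)$. Therefore
\[
w^2\gtrsim u\nu\Lambda\ge uD,
\]
and $w\ge4\sqrt D$ for large $u$. Apply Proposition~\ref{pro:gordon}(b) with
$a=w/4$, and Markov's inequality to $|y|^2$. With probability at least $1-C/u$,
we have $|y|^2\le uD$ and
\[
\frac w2\,|v|\le\max_{x\in T}\langle\Gamma x,v\rangle\le\frac{3w}2\,|v|
\qquad\text{for all }v\in\IR^D .
\]
In particular, $|\Gamma x|\le3w/2$ on $T$. Starting from $y_0:=y$, choose
$x^{(i)}\in T$ with $\langle\Gamma x^{(i)},y_i\rangle\ge w|y_i|/2$, and set
\[
c_i:=\frac{2|y_i|}{9w},\qquad y_{i+1}:=y_i-c_i\Gamma x^{(i)} .
\]
Then $|y_{i+1}|^2\le\frac89|y_i|^2$. Thus $x:=\sum_ic_ix^{(i)}$ solves
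$\Gamma x=y$, and $\|x\|_p^p\le s^{1-p/2}\sum_ic_i^p$. It follows that
\[
\|x\|_p\lesssim_ps^{1/p-1/2}\,\frac{|y|}w
\lesssim_p(u^2\nu)^{1/p-1/2}\sqrt{\frac D{\nu\Lambda}}
\le u^{2/p}\frac\Psi{\sqrt D}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:quasi}}

In the lower bound we eliminate the long axes with a pseudoinverse. The same
device is used for upper bounds in \cite{HMT11,HKNPU}.

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
\emph{Upper bound.} We always have $R_n(K)\le\sigma_1$, and this suffices if
$1/\sigma_1>\kappa_n/2$. Otherwise, let $k$ be the largest number in
$\{1,\dots,n\}$ with $W_k^{1/p}\le\kappa_n/2$. By the definition of $\kappa_n$, we
have $\Psi_{k,l}/\sigma_l\ge\kappa_n/2$ for all $l>n$. Also
$W_{k+1}^{1/p}\ge\kappa_n/2$. For $k<n$ this holds by maximality, and for $k=n$
it holds because $W_{n+1}^{1/p}\ge1/\sigma_{n+1}=\Psi_{n,n+1}/\sigma_{n+1}$. So
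Proposition~\ref{pro:quasi-upper} applies with $\varrho\ge\kappa_n/2$ and
$D_k\ge1$.

\emph{Lower bound.} Let $k,l$ attain the minimum in $\kappa_n$, write $D:=D_k$
and $\Psi:=\Psi_{k,l}$, and let $u$ be large. Let $G_J$ consist of the columns of
$G$ with indices in $J:=\{2,\dots,k\}$. Let $P$ be the orthogonal projection onto
the orthogonal complement of the range of $G_J$, which almost surely has
dimension $D$.

Condition on $G_J$. Apply Lemma~\ref{lem:quotient} with $M=l-k$ to the columns
$k+1,\dots,l$ of $PG$ and to $y=-PGe_1$, where $e_1$ is the first unit vector. We
obtain a vector $x'$, supported on $\{k+1,\dots,l\}$, such that $v:=e_1+x'$
satisfies $PGv=0$ and, with probability at least $1-C/u$,
\begin{equation}\label{eq:xprime}
\|x'\|_p\lesssim_pu^{2/p}\,\Psi\,D^{-1/2}\,|v| .
\end{equation}
On the exceptional event we take the solution of least Euclidean norm. In this
way $v$ is a measurable function of $(G_J,PG)$.

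Since $Gv$ lies in the range of $G_J$, there is a unique $\zeta$ supported on $J$
such that
\[
x:=v+|v|\,\zeta\in\ker G .
\]
We have $|x|^2=|v|^2(1+|\zeta|^2)\ge1$, and we claim that
\begin{equation}\label{eq:beta}
\IE\,\frac{|v|^2}{|x|^2}=\frac{D+1}{n+1},\qquad
\IE\,\frac{x_j^2}{|x|^2}=\frac1{n+1}\quad\text{for }j\in J .
\end{equation}
This is trivial for $k=1$, so let $k\ge2$. Given $(G_J,PG)$, the vector
$Gv/|v|=(I-P)Gv/|v|$ is standard Gaussian in the range of $G_J$, because $v$
vanishes on $J$. So $\zeta$ is conditionally centered Gaussian with covariance
$(G_J^\top G_J)^{-1}$. In particular, its law is rotation invariant in $\IR^J$.
For a fixed unit vector $a\in\IR^J$, the variable
$1/\langle(G_J^\top G_J)^{-1}a,a\rangle$ is distributed like the squared distance
of one column of $G_J$ from the span of the other $k-2$ columns, that is, like
$\chi_{D+1}^2$. Therefore $|\zeta|^2$ is distributed like a quotient
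$\chi_{k-1}^2/\chi_{D+1}^2$ of independent variables. Since $(k-1)+(D+1)=n+1$,
this gives the first identity in \eqref{eq:beta}. The second follows from the
first and rotation invariance.

By \eqref{eq:beta} and the inequalities of Jensen and Markov, we have with
probability at least $1-2/u$ that
\[
\frac{|v|^2}{|x|^2}\le\frac{2uD}n\qquad\text{and}\qquad
\sum_{j\in J}\frac{|x_j|^p}{\sigma_j^p\,|x|^p}\le\frac{uW_k}{n^{p/2}} .
\]
Together with \eqref{eq:xprime}, this shows that, with probability at least
$1-C/u$,
\[
\frac1{R_n(K)^p}\le\frac{\|x\|_K^p}{|x|^p}
\le\frac1{\sigma_1^p}+\frac{uW_k}{n^{p/2}}+\frac{\|x'\|_p^p}{\sigma_l^p\,|x|^p}
\lesssim_pu^3\Big(\frac1{\sigma_1^p}+\frac{\kappa_n^p}{n^{p/2}}\Big).\qedhere
\]
\end{proof}

\section*{Appendix -- Polynomial and stretched exponential semiaxes}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Apply Proposition~\ref{pro:quasi-upper} with $u=2$ and $k=\lceil n/2\rceil$. Then
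$D_k\ge n/2$ and $W_{k+1}^{1/p}\gtrsim_{p,\lambda}n^{\lambda+1/p}$. For $l>n$ we
have $\Lambda_{k,l}\le\log(2\ee l/n)$, and hence
\[
\frac{\Psi_{k,l}}{\sigma_l}\ge\frac{l^\lambda\,(n/2)^{1/p}}{\log(2\ee l/n)^{1/p-1/2}}
\gtrsim_{p,\lambda}n^{\lambda+1/p}.
\]
This proves the upper bound. Every subspace of codimension $n$ contains a vector
$x\ne0$ supported on the first $n+1$ coordinates. It satisfies
$\|(x_j/\sigma_j)_j\|_p\le(n+1)^{\lambda+1/p-1/2}|x|$, which gives the lower
bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stretched}]
Put $N:=n+1$. Concavity of $x\mapsto x^\alpha$ gives
\begin{equation}\label{eq:ratio}
\exp\Big(\frac{\alpha(N-j)}{N^{1-\alpha}}\Big)\le\frac{\sigma_j}{\sigma_N}
\le\exp\Big(\frac{N-j}{N^{1-\alpha}}\Big)\qquad\text{for }1\le j\le N .
\end{equation}
We estimate the quantity $M(N)\asymp\mu_n$ from the proof of
Corollary~\ref{cor:closed}. Take $\theta_j=1$ for $j\le N$ and $\theta_j=0$
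otherwise. Summing a geometric series, we obtain
\[
M(N)\le\Big(\sum_{j\le N}\sigma_j^{-p}\Big)^{1/p}
\lesssim_{p,\alpha}\frac{n^{(1-\alpha)/p}}{\sigma_N}.
\]
For the converse, let $D:=\lceil n^{1-\alpha}\rceil$. Then
$\sum_{j>N-D}\sigma_j^{p^*}\lesssim_{p,\alpha}D\sigma_N^{p^*}$, by
\eqref{eq:ratio} for the terms with $j\le N$ and by comparison with an integral
for the others. Every admissible $\theta$ satisfies
$\sum_{j>N-D}\theta_j\ge D$. H\"older's inequality therefore gives
$M(N)\gtrsim_{p,\alpha}D^{1/p}/\sigma_N$.

Finally, $\sqrt n/M(N)\lesssim_{p,\alpha}\sqrt n\,\sigma_N
\lesssim_\alpha\sigma_1\le\rad(\cEpm)$. So the minimum in
Corollary~\ref{cor:closed} is of order $\sqrt n/M(N)$, as claimed.
\end{proof}

\end{document}
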